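\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cZ}{{\cal Z}}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}

\title{Absence of Phase Transitions in Hot Pion Matter\\ with Convex Chiral Interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The third virial approximation allows a transition from the pion gas to a
`hot pion liquid' below $136$ MeV. We study this question to all orders in
the interaction, in the chiral $O(4)$ models of massive pions on a spatial
lattice of arbitrary spacing. The pressure is proved to be infinitely
differentiable at every temperature, so that no phase transition of finite
order occurs. This holds for the nonlinear model and for the linear model
with any polynomial potential convex in $\sigma^2+\vec\pi^{\,2}$, a class in
which the Lee--Yang property can fail. The condition is sharp: every
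nonconvex potential gives a first-order transition after a rescaling and a
change of the mass term.
\end{abstract}

Phase transitions (PT) of hot pion matter are usually sought in approximate
equations of state. Kostyuk, Gorenstein, St\"ocker and Greiner \cite{KGSG}
kept three terms of the virial series, taking the second from
$\pi\pi$ scattering and leaving the third free. They found that a first-order
PT, if there is one, lies below $136$ MeV, and they called the dense phase a
hot pion liquid.

One would like to know whether such a PT survives when multi-pion forces,
Bose statistics and pion production are treated exactly. This letter answers
the question for the chiral sigma models. We find the condition on the
potential that excludes a PT at all temperatures, and show that it cannot be
weakened. As in Ref.~\cite{KGSG}, the matter is isospin symmetric, is in
chemical equilibrium, and contains no baryons or strange particles.

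Let us first see how far the virial coefficients can take us. For
$p=T\sum_i a_in^i$, the density $n$ is related to the activity $z$ by
\begin{equation}
z=f(n)\equiv n\exp\Big[\sum_{i\ge2}\frac{i}{i-1}\,a_in^{i-1}\Big].
\end{equation}
Let $a_2<0$ and $a_i\ge0$ for all $i\ge3$, with the series convergent at the
densities considered. If two densities $n_g<n_l$ coexist, $f$ attains its
maximum over $[0,n_l]$ at an interior point. There
$\sum_{i\ge3}ia_in^{i-1}=2x-1$, where $x=|a_2|n$. Since $i-1\ge2$ in this
sum,
\begin{equation}\label{vir}
z|a_2|\le x\,e^{-2x+(2x-1)/2}=x\,e^{-x-1/2}\le e^{-3/2}.
\end{equation}
This is the condition that gives $136$ MeV in Ref.~\cite{KGSG}. That bound
therefore holds with any number of nonnegative higher coefficients.

The existence of the PT, however, cannot be read from $a_2$ and $a_3$. The
pressure $p=T[z+|a_2|z^2+(2a_2^2-a_3/2)z^3]$ has these same two coefficients.
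It is smooth and stable throughout the interval $0<a_3<a_2^2/3$, where the
truncated series has a PT. A Hamiltonian is needed.

We combine the pions and their chiral partner into
$\phi=(\sigma,\pi^{(1)},\pi^{(2)},\pi^{(3)})$ \cite{GML} and take
\begin{equation}\label{H}
H=\sum_x\Big[\tfrac12\Pi_x^2+U(\phi_x^2)-c\,\sigma_x\Big]
+\tfrac12\sum_{\langle xy\rangle}(\phi_x-\phi_y)^2 .
\end{equation}
Here $\Pi_x$ is the canonical momentum, and $x$ runs over a periodic cubic
lattice of $N$ sites whose spacing is the unit of length. The constant $c>0$
gives the pion its mass; at tree level $c=f_\pi m_\pi^2$. Two models are
considered:
\begin{itemize}
\item The linear model: $U(u)$ is a polynomial of degree at least two, and
$U''(u)\ge0$ for $u\ge0$. The usual potential $\lambda(u-v^2)^2$ is included
for every $\lambda>0$.
\item The nonlinear model: $\phi_x^2=v^2$ is fixed, and $-\Pi_x^2$ is the
Laplacian on this sphere.
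\end{itemize}
The pressure, including the vacuum term, is
\begin{equation}
p(T,c)=\lim_{N\to\infty}\frac TN\log\cZ,\qquad \cZ=\Tr e^{-H/T}.
\end{equation}
The existence of the limit is standard. We shall bound every derivative of
$N^{-1}\log\cZ$ uniformly in $N$. The constants $C$ and $\gamma>0$ below may
change from line to line and depend on the order of the derivative. They do
not depend on $N$ or on positions and times, and they are uniform on compact
subsets of $T>0$, $c>0$. Semicolons inside an average denote cumulants.

Scale Euclidean time to the circle $0\le t<1$. Up to a smooth factor per
site, the Feynman--Kac formula \cite{Simon} gives $\cZ=\int d\mu\,e^S$ with
\begin{equation}\label{S}
S=\int_0^1dt\,\Big[J\sum_{\langle xy\rangle}\phi_x\cdot\phi_y
+\sum_x\big(h\sigma_x-V(\phi_x^2)\big)\Big].
\end{equation}
In the linear model we have substituted $\phi\to\phi/\sqrt T$. Then $\mu$ is
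the Gaussian measure with the $T$-independent action
$\frac12\sum_x\int dt\,(\dot\phi_x^2+\phi_x^2)$, and
\begin{equation}\label{par}
J=T^{-2},\qquad h=cT^{-3/2},\qquad
V(u)=T^{-1}U(u/T)+(3T^{-2}-\tfrac12)u .
\end{equation}
Thus $V$ is convex. In the nonlinear model we have substituted
$\phi\to v\phi$. Then $\mu$ describes closed Brownian paths on the unit
sphere with generator $-\kappa L^2$, where $L$ is the angular momentum, and
$\kappa=1/(2v^2T)$, $J=v^2/T$, $h=cv/T$, $V=0$.

We also need local deformations of these weights. Write $X=(x,t)$. An
{\it elementary observable} is $\sigma_X$ or $\phi_X\cdot\phi_Y$, with $X,Y$
at the same time and on equal or adjacent sites. A weight is
{\it admissible} if it is obtained from (\ref{S}) by a bounded number of the
following changes: increasing $h$ or $\kappa$ on a site, increasing $J$ on a
bond, or adding to $S$ an elementary observable with a positive coefficient
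(a small one for $\phi_X\cdot\phi_Y$). The symbol $\sum_Yh_Y$ stands for
$\sum_yh_y\int dt$ together with the added point fields.

After time is cut into $N_t$ slices, an admissible weight is a classical
ferromagnet. Its couplings are $O(4)$ invariant and nonnegative, and so are
those along the time direction. In the linear model the time link is the
oscillator kernel. In the nonlinear model it may be taken proportional to
$\exp(N_t\,\phi\cdot\phi'/2\kappa)$, since the $N_t$-th power of this
normalized kernel tends to $e^{-\kappa L^2}$ in trace norm. The correlation
inequalities and Ward identities below are derived at finite $N_t$ and pass to
the Trotter limit. The proof has five steps.

The {\bf first} step is a set of inequalities due to Dunlop \cite{Dunlop} and
to Kunz, Pfister and Vuillermot \cite{KPV}. We recall their derivation to show
where convexity enters. Put $\pi\equiv\pi^{(2)}$ and
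\[
(\sigma,\pi^{(1)})=r(\cos\alpha,\sin\alpha),\qquad
(\pi,\pi^{(3)})=s(\cos\beta,\sin\beta).
\]
Let ${\cal A}$ consist of the polynomials with nonnegative coefficients in
$r_X\cos\alpha_X$ and $r_Xr_Y\cos(\alpha_X-\alpha_Y)$. Define ${\cal B}$ in
the same way from $s$ and $\beta$. For $A,A'\in{\cal A}$ and
$B,B'\in{\cal B}$,
\begin{equation}\label{ineq}
\av{A;A'}\ge0,\qquad\av{B;B'}\ge0,\qquad0\le\av{AB}\le\av A\av B .
\end{equation}

Indeed, at fixed radii the angles $\alpha$ and $\beta$ form two independent
ferromagnetic plane-rotator systems, with partition functions $\cZ_1(r)$ and
$\cZ_2(s)$. In such a system, cosines of integer combinations of the angles
have nonnegative averages and covariances \cite{Ginibre}. Hence the
conditional average of $A$ is nonnegative and increasing in $r$, and that of
$B$ is nonnegative and increasing in $s$. For the same reason the mixed second
derivatives of $\log\cZ_1$ and $\log\cZ_2$ are nonnegative. The radii $r$ and
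$s$ are coupled only through $V$, and
\[
\partial_r\partial_s\,[-V(r^2+s^2)]=-4rsV''\le0 .
\]
So the logarithm of the density of the variables $(r,-s)$ has nonnegative
mixed second derivatives. By the FKG inequality \cite{FKG}, increasing
functions of these variables are positively correlated. On the sphere
$s=\sqrt{1-r^2}$, and the same holds with $r$ alone. Adding the conditional
covariances, which are nonnegative for $A,A'$ and $B,B'$ and vanish for $A,B$,
gives (\ref{ineq}).

The {\bf second} step uses chiral symmetry. Let
$D=\sum_X(\sigma_X\partial/\partial\pi_X-\pi_X\partial/\partial\sigma_X)$
generate rotations in the $\sigma$--$\pi$ plane. Only the field term is not
invariant, so integration by parts gives the Ward identity
$\av{DF}=\sum_Yh_Y\av{\pi_YF}$. For $F=\pi_X$ it reads
\begin{equation}\label{ward}
\av{\sigma_X}=\sum_Yh_Y\av{\pi_X\pi_Y}.
\end{equation}
Now take $F=\pi_XG$ and subtract $\av G$ times (\ref{ward}):
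\[
\sum_Yh_Y\av{\pi_X\pi_Y;G}-\av{\sigma_X;G}=\av{\pi_XDG}.
\]
By (\ref{ineq}), all contributions to the left side are nonpositive for
$G\in{\cal A}$ and nonnegative for $G\in{\cal B}$. They cannot cancel, and in
both cases
\begin{equation}\label{key}
|\av{\sigma_X;G}|+\sum_Yh_Y|\av{\pi_X\pi_Y;G}|=|\av{\pi_XDG}| .
\end{equation}
For $G=\sigma_Z$ the right side is $\av{\pi_X\pi_Z}$. In particular,
\begin{equation}\label{LT}
0\le\av{\sigma_X;\sigma_Z}\le\av{\pi_X\pi_Z}.
\end{equation}
The observable $\phi_Z\cdot\phi_W$ is the sum of an element of ${\cal A}$ and
an element of ${\cal B}$, for which $DG=\mp(\pi_Z\sigma_W+\sigma_Z\pi_W)$.
Let $M$ be an upper bound on all $\av{\sigma_W}$. From (\ref{ineq}),
\begin{equation}\label{three}
0\le\av{\pi_X\pi_Z\sigma_W}\le M\av{\pi_X\pi_Z}.
\end{equation}
Therefore every elementary observable $O$ obeys
\begin{equation}\label{elem}
|\av{\sigma_X;O}|+\sum_Yh_Y|\av{\pi_X\pi_Y;O}|
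\le(1+2M)\sum_{Z\in O}\av{\pi_X\pi_Z},
\end{equation}
where the last sum runs over the one or two arguments of $O$.

The {\bf third} step shows that the right side decays exponentially. For
classical spins such decay was proved by Lees and Taggi \cite{LT}. We use
instead a local Ward identity, in the spirit of Aizenman and Simon \cite{AS}.
Fix $X$ and a coordinate axis. Let $d(Y)$ be the periodic distance between $X$
and $Y$ along that axis, and set
\[
\tau_j=\sum_{d(Y)\ge j}h_Y\av{\pi_X\pi_Y}.
\]
This sequence is nonincreasing, and $\tau_0\le M$ by (\ref{ward}). Take
$j\ge1$ such that no deformed bond joins the layers $j$ and $j+1$. Rotate the
fields, at all times, only on the sites with $d>j$. This leaves $\pi_X$
unchanged, so
\[
\tau_{j+1}=J\sum_{\langle yw\rangle}\int dt\,
\av{\pi_X(\sigma_y\pi_w-\pi_y\sigma_w)},\qquad d(y)=j+1,\quad d(w)=j .
\]
Each $w$ occurs at most once. Using (\ref{three}) and $h_w\ge h$, we get
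$\tau_{j+1}\le(JM/h)(\tau_j-\tau_{j+1})$. Only a bounded number of layers were
left out. Hence
\begin{equation}\label{decay}
\tau_j\le Cq^j,\qquad q=\frac{JM}{JM+h}<1 .
\end{equation}
Note that the size of the added fields enters only through $M$.

It remains to pass from two-point functions to cumulants of any order. We
obtain these by analytic continuation in the deformation parameters. Let
$\ell$ be a spatial distance in the maximum norm, and call a quantity
{\it small} if it is bounded by $Ce^{-\gamma\ell}$. We use the following fact.
\begin{quote}
Let a function of a fixed number of variables be analytic and bounded by $C$
on a polydisc of radius $4\epsilon$. If it is small when all variables lie in
the real interval $[\epsilon/2,\epsilon]$, then it is small on the polydisc of
radius $3\epsilon$. Each of its derivatives is small on the polydisc of radius
$2\epsilon$.
\end{quote}
For one variable this is the two-constants theorem \cite{Ransford}: a bound
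$\delta\le C$ on the interval gives the bound $C^{1-\omega}\delta^\omega$,
where the harmonic measure $\omega$ of the interval has a positive minimum on
the smaller disc. For several variables, apply this to each in turn. The
derivatives are bounded by Cauchy's formula.

The {\bf fourth} step completes the proof for the linear model. Its fields are
unbounded, so we begin with a moment estimate for the undeformed weight. The
quantity $N^{-1}\log\int d\mu\,e^S$ is bounded below by Jensen's inequality.
It is bounded above because $2\phi_x\cdot\phi_y\le\phi_x^2+\phi_y^2$ and $V$
grows faster than linearly. It is also convex in the coefficient of $\phi^2$,
so its derivative is bounded: $\av{\phi_X^2}\le C$.

Add $\eta\sigma_X$ to $S$, with $\eta\ge0$. By (\ref{ineq}),
$\av{\pi_X\pi_Y}_\eta$ decreases with $\eta$. Then (\ref{ward}) gives
\[
\frac{d}{d\eta}\log\av{e^{\eta\sigma_X}}_0=\av{\sigma_X}_\eta
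\le\av{\sigma_X}_0+\eta\av{\pi_X^2}_0\le C(1+\eta).
\]
Other directions in field space give smaller averages. Indeed, at fixed radii
the average of $e^{\eta r_X\cos(\alpha_X-\theta)}$ is
$\sum_mI_m(\eta r_X)\av{\cos m\alpha_X}\cos m\theta$, with $I_m\ge0$ the
modified Bessel functions, and this is largest at $\theta=0$. By isospin
symmetry every component of $\phi_X$ thus has Gaussian tails, and
\begin{equation}\label{mom}
\av{\exp(\gamma\phi_X^2)}\le C .
\end{equation}

Take elementary observables $O_1,\dots,O_\nu$, labelled so that $O_1$ and
$O_2$ are farthest apart, at distance $\ell$. Add to $S$ the terms
\[
\Delta=\sum_i\zeta_iO_i+\sum_X\eta_X\sigma_X ,
\]
where $X$ runs over all arguments of the $O_i$. By (\ref{mom}) and H\"older's
inequality, there is an $\epsilon>0$, independent of $N$ and of the points,
such that $\av{e^{2|\Delta|}}\le C$ and $|\av{e^\Delta}-1|\le\frac12$ for
complex $|\zeta_i|,|\eta_X|<4\epsilon$. On this polydisc the deformed moments
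of the fields are analytic and bounded. In particular, $M\le C$.

When all the parameters lie in $[\epsilon/2,\epsilon]$, the weight is
admissible, and every argument of the $O_i$ carries a point field of at least
$\epsilon/2$. Equations (\ref{decay}) and (\ref{elem}) then show that
$\av{\sigma_X;O_2}$ and $\av{\pi_X\pi_Y;O_2}$ are small for $X,Y\in O_1$. By
the fact stated above, they and their derivatives are small on the polydisc of
radius $2\epsilon$. Isospin symmetry gives
\begin{align}
\av{\phi_X\cdot\phi_Y;O_2}={}&3\av{\pi_X\pi_Y;O_2}
+\frac{\partial}{\partial\eta_Y}\av{\sigma_X;O_2}\nonumber\\
&+\av{\sigma_X}\av{\sigma_Y;O_2}+\av{\sigma_Y}\av{\sigma_X;O_2}.
\end{align}
So $\av{O_1;O_2}$ is small on that polydisc for either form of $O_1$.
Differentiating in $\zeta_3,\dots,\zeta_\nu$ at the origin, we obtain for the
undeformed system
\begin{equation}\label{cum}
|\av{O_1;O_2;\dots;O_\nu}|\le Ce^{-\gamma\ell}.
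\end{equation}

The same estimate holds when some entries are powers $(\phi_X^2)^j$. A
cumulant of products is a finite sum of products of cumulants of the factors,
taken over the partitions that connect all the entries \cite{LS}. In a
connecting partition the diameters of the blocks add up to at least $\ell-C$.

A derivative of order $\nu$ of $\log\cZ$ with respect to $J$, $h$ and the
coefficients of $V$ is such a cumulant, summed over positions and integrated
over times in $[0,1]$. There are at most $CN(1+\ell)^{3\nu}$ configurations of
diameter $\ell$, so the derivative is bounded by $CN$. By (\ref{par}), the
same is true of all derivatives in $T$ and $c$.

The {\bf fifth} step treats the nonlinear model. Here $M=1$, but the
temperature cannot be scaled out of the kinetic term. Choose $\nu$ local
parameters among $\kappa_x$, $h_x$ and $J_{xy}$, with repetitions allowed, and
shift them by $\zeta_1,\dots,\zeta_\nu$. Again let the first two be farthest
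apart, at distance $\ell$.

Fix the paths on all sites except the at most $2\nu$ sites involved. What
remains is the trace of a time-ordered exponential of $\sum_x\kappa_xL_x^2$
plus a potential bounded by $C$. The Dyson series and H\"older's inequality
for traces show that it is analytic in $\zeta$ near zero and bounded by
$e^C\Tr\exp(-\sum_x{\rm Re}\,\kappa_x\,L_x^2)$. At $\zeta=0$ it is at least
$e^{-C}$. By Cauchy's estimate its relative change is at most $C|\zeta|$,
whatever the fixed paths are. Averaging over these paths gives
$|\cZ(\zeta)/\cZ(0)-1|\le\frac12$ on a polydisc of radius $4\epsilon$
independent of $N$. Therefore
\begin{equation}
\Phi(\zeta)=\log\frac{\cZ(\zeta_1,\zeta_2,\zeta')\,\cZ(0,0,\zeta')}
{\cZ(\zeta_1,0,\zeta')\,\cZ(0,\zeta_2,\zeta')},
\qquad\zeta'=(\zeta_3,\dots,\zeta_\nu),
\end{equation}
is analytic and bounded there.

We show that $\Phi$ is small for real $\zeta_i\in[\epsilon/2,\epsilon]$; only
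large $\ell$ matters. Let $P$ and $Q$ be the sets of one or two sites that
carry the first and the second parameter. Increase the field by $k$ on $P$ and
by $k'$ on $Q$, and call the resulting function $\Phi_{k,k'}$. By (\ref{LT})
and (\ref{decay}),
\begin{equation}\label{mixed}
|\partial_k\partial_{k'}\Phi_{k,k'}|\le Cq^\ell
\qquad\mbox{for all }k,k'\ge0 .
\end{equation}

A large field $k=K\ge1$ freezes the sites of $P$ along the unit vector
$\hat e$ of the $\sigma$ axis. To quantify this, let $H_P$ be the rescaled
Hamiltonian of $P$ with its bonds to the other sites removed, and put
\[
g(K)=-\log\Tr\exp\Big[-H_P-K\sum_{x\in P}(1-\sigma_x)\Big].
\]
This function is concave and $g(0)\ge-C$. A trial state of angular width
$K^{-1/4}$ gives $g(K)\le C\sqrt K$. Hence in the isolated system
\begin{equation}\label{freeze}
\tfrac12\sum_{x\in P}\av{|\phi_x-\hat e|^2}=g'(K)
\le\frac{g(K)-g(0)}K\le\frac C{\sqrt K}.
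\end{equation}
Now restore the removed bonds, keeping the paths outside $P$ fixed. Replacing
$\phi_x$ by $\hat e$ in these bonds changes the exponent by at most
$C\sum_{x\in P}\int dt\,|\phi_x-\hat e|$. This quantity is bounded, and its
average is $O(K^{-1/4})$. So $\log\cZ$ changes by $O(K^{-1/4})$, uniformly in
$k'$.

After the replacement, $\cZ$ is the product of a factor without $\zeta_2$ and
a factor without $\zeta_1$, and $\Phi$ vanishes. Thus
$\Phi_{K,k'}=O(K^{-1/4})$, and likewise $\Phi_{k,K}=O(K^{-1/4})$. Integrating
(\ref{mixed}) over the square $[0,K]^2$ gives
\begin{equation}
|\Phi_{0,0}|\le|\Phi_{K,0}|+|\Phi_{0,K}|+|\Phi_{K,K}|+CK^2q^\ell
\le C\,(K^{-1/4}+K^2q^\ell).
\end{equation}
The choice $K=q^{-4\ell/9}$ yields $|\Phi|\le Cq^{\ell/9}$. By analytic
continuation,
$\partial_{\zeta_1}\cdots\partial_{\zeta_\nu}\Phi
=\partial_{\zeta_1}\cdots\partial_{\zeta_\nu}\log\cZ$
is small at the origin. Summing over the local parameters as before, we find
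that every derivative of $\log\cZ$ in $\kappa$, $J$ and $h$ is bounded by
$CN$.

In both models all derivatives of $N^{-1}\log\cZ$ are thus bounded locally
uniformly in $(T,c)$ and uniformly in $N$. The Arzel\`a--Ascoli theorem gives
our main result: {\bf in the nonlinear model, and in the linear model with any
convex polynomial $U$, the pressure $p(T,c)$ is infinitely differentiable for
all $T>0$ and $c>0$.} There is no latent heat, no divergence of the specific
heat and no PT of higher finite order, either below or above $136$ MeV.

Our constants depend on the lattice spacing, but one consequence does not.
Equations (\ref{ward}) and (\ref{LT}) give
\begin{equation}\label{chi}
0\le\frac{\partial^2p}{\partial c^2}\le\frac1c\,\frac{\partial p}{\partial c},
\end{equation}
so $p$ is convex in $c$ and concave in $c^2$. By the Gibbs variational
principle it is also jointly convex in $(T,c)$. These properties survive a
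rescaling of $c$, the subtraction of a constant vacuum energy, and any finite
pointwise limit. The first two imply that $\partial p/\partial c$ exists, and
joint convexity then makes it continuous in $(T,c)$. Hence the chiral
condensate cannot jump with temperature in any such limit, including one in
which the cutoff is removed.

We now show that convexity is the right condition, by adapting an argument of
Fr\"ohlich, Simon and Spencer \cite{FSS} (see also Ref.~\cite{KK}). We return
to the fields of Eq.~(\ref{H}). Let $U$ be a polynomial with positive leading
coefficient which is not convex on $u\ge0$. For small $c_0>0$ the function
$U(u)-c_0\sqrt u$ is not convex either, and it has a supporting line that
touches it at two or more points. So for a suitable $b$,
\[
W_{c'}(\phi)=U(\phi^2)+b\,\phi^2-c'\sigma
\]
has several global minima at $c'=c_0$. They are finite in number and lie on
the positive $\sigma$ axis. Let $\sigma_1<\sigma_2$ be two adjacent ones.

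Fix $T$. The infrared bound \cite{FSS} states that, for even lattice sides and
any single-site potential, $\av{\sigma_x^2}$ exceeds the mean square of the
space-time average of $\sigma$ by at most the fluctuation of a free massless
field. Where $p$ is differentiable in $c$, this average does not fluctuate in
infinite volume. There
\begin{equation}\label{IR}
\av{\sigma_x;\sigma_x}\le G_0\equiv\int_{[-\pi,\pi]^3}\frac{d^3k}{(2\pi)^3}\,
\frac{\coth(\omega_k/2T)}{2\omega_k}<\infty,
\end{equation}
with $\omega_k^2=\sum_i(2-2\cos k_i)$. Stretch the argument of $W$, rescaling
$b$ and $c_0$ with it, until $(\sigma_2-\sigma_1)^2>4G_0$. Then use $KW_{c'}$
as the single-site potential, so that $c=Kc'$.

The function $-p-K\min W_{c'}$ is concave in $K$. It is at most $C\sqrt K$ by
a product trial state, and at least $-C$ at $K=1$, as one sees by dropping the
gradient term. As in (\ref{freeze}),
$\av{W_{c'}}-\min W_{c'}\le C/\sqrt K$ for $K\ge2$. Choose $\delta$ small and
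then $K$ large. Throughout $|c'-c_0|\le\delta$, the field is then arbitrarily
close in mean square to the set of minima of $W_{c_0}$. Moreover,
$\av{\sigma_x}$ is below $(\sigma_1+\sigma_2)/2$ at $c_0-\delta$ and above it
at $c_0+\delta$.

If $p$ were differentiable on this interval, $\av{\sigma_x}$ would pass
through the midpoint. The variance there would be at least
$(\sigma_2-\sigma_1)^2/4$, up to an arbitrarily small error, in conflict with
(\ref{IR}). So the condensate jumps. Together with the main result, this shows
that {\bf the potentials $KU(\phi^2/\Lambda^2)+b\phi^2$ are free of
first-order transitions at $c>0$, for all $K,\Lambda,T>0$ and all real $b$, if
and only if $U$ is convex.}

First-order transitions of hot pion matter were found after Ref.~\cite{KGSG}
in other approximate treatments \cite{AN,AMS}, and a limiting temperature was
found in a van der Waals model \cite{PVAG}. Closest to our setting is
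Ref.~\cite{Seel}. There a self-consistent one-loop calculation gives a
first-order PT with massive pions, both in the linear $O(4)$ model with a
heavy $\sigma$ and in the nonlinear one. Our result shows that the exact
lattice models have no such transition, and that the limits described above
have no jump of the condensate. In QCD itself, simulations find a crossover
\cite{Aoki} and a smooth equation of state from $130$ to $400$ MeV
\cite{HotQCD}. That evidence is numerical and agrees with what is proved here.

The established rigorous way to exclude a PT in a field is the Lee--Yang
theorem, reviewed in Ref.~\cite{FR}. For isotropic classical spins with four
or more components it has only just been proved \cite{LYD,Sun}, for spins of
fixed length and for radial measures obeying a single-spin Lee--Yang
condition. Where it applies, it gives analyticity in $c$, which is stronger
than smoothness in that variable. It can also give analyticity in $T$ if a
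convergent strong-field expansion is supplied \cite{LP}. It therefore offers
another route for the nonlinear and quartic models.

It cannot cover the convex class, because the Lee--Yang property fails there.
Consider $V_0(u)=\max(u-1,0)$ and $F(h)=\int d^4\phi\,e^{h\sigma-V_0(\phi^2)}$.
This is an even entire function of order two, with $\log F(h)\sim h^2/4$ for
large real $h$. If all its zeros were imaginary, Hadamard's theorem would give
\cite{Newman}
\[
F(h)=F(0)\,e^{h^2/4}\prod_j(1+h^2/t_j^2),\qquad\sum_jt_j^{-2}<\infty .
\]
Then $|F(it)|\le e^{-t^2/4+o(t^2)}$. But $F(it)$ is the Fourier transform of
$e^{-V_0(\phi^2)}$, which has a kink, so this is impossible. Now approximate
$V_0$ locally uniformly by convex polynomials $V_j$, taking each $V_j''$ to be
the square of a polynomial. Convexity gives $V_j\ge u/2-C$, so the transforms
$F_j$ converge locally uniformly to $F$. By Hurwitz's theorem, $F_j$ has zeros
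off the imaginary axis for large $j$. The same is true of $\cZ$ on any given
lattice for $U=TV_j$, $c=Th$ and large $T$, since after normalization it tends
to its classical limit $F_j(h)^N$.

Several ingredients of our proof have earlier sources besides those already
cited. That clustering of all orders implies smoothness goes back to Lebowitz
\cite{Lebowitz}. Bricmont \cite{Bricmont} bounded higher correlations of
rotators by two-point functions through Gaussian inequalities. We claim no
novelty for (\ref{LT}) and (\ref{chi}), which follow quickly from known facts.
To our knowledge, the new results are the smoothness in temperature for the
whole convex class of quantum models and the resulting sharp criterion. They
rest on using (\ref{key}) for deformed weights and continuing it analytically.

The theorem concerns the Hamiltonians (\ref{H}) and is not a proof about QCD.
These models have no independent $\rho$ meson and are not fitted to the
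$P$-wave phase shift, which supplies much of $a_2$ near $136$ MeV. For the
empirical $a_2$ we have shown only (\ref{vir}). What the theorem establishes
is that the scalar attraction of a convex chiral potential, however strong,
never condenses the pion gas. A transition to a hot pion liquid in heavy ion
collisions would need a nonconvex potential or interactions absent from
(\ref{H}).

\end{document}
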